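\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\def\IN{\mathbb{N}}
\def\Baire{\IN^\IN}
\def\In{\subseteq}
\def\mto{\rightrightarrows}
\def\dom{\mathrm{dom}}
\def\cl{\mathrm{cl}}
\def\id{\mathrm{id}}
\def\U{\mathsf{U}}
\def\C{\mathsf{C}}
\def\UC{\mathsf{UC}}
\def\LPO{\mathsf{LPO}}
\def\WKL{\mathsf{WKL}}
\def\RT{\mathsf{RT}}
\def\AM{\mathsf{AM}}
\def\Seq{\mathsf{Seq}}
\def\Sep{\mathsf{Sep}}
\def\leqW{\mathrel{\leq_{\mathrm{W}}}}
\def\lW{\mathrel{<_{\mathrm{W}}}}
\def\equivW{\mathrel{\equiv_{\mathrm{W}}}}
\def\leqC{\mathrel{\leq_{\mathrm{W}}^*}}
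\def\nleqC{\mathrel{\not\leq_{\mathrm{W}}^*}}

\title{Loops, Fixed Points and the Limits of Non-Determinism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brattka introduced the infinite loop operator $f\mapsto f^\infty$ in Weihrauch complexity, proved that weak K\H{o}nig's lemma is closed under it, and asked when infinite loops are no stronger than parallelized while loops.
We show that on complete problems, i.e., in the total Weihrauch lattice, this operator is a least fixed point: $f^\infty$ is the least complete $g$ with $g\star f\leqW g$.
This answers Brattka's question for complete problems.
It also shows that a complete problem that is closed under composition is closed under infinite loops, and we prove the same for loops that run backwards or along the rationals.
By the same method, the relation $\LPO\star g\leqW f$ is well-founded on complete problems, without any definability assumption.
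Hence the compositional powers of every complete problem above $\LPO$ increase strictly.
Non-determinism is the exact threshold for these phenomena: a problem with finitely many output values lies below a complete problem that is closed under infinite loops if and only if it is non-deterministically computable relative to an oracle.
Finally, among arbitrary problems above $\LPO$ that are closed under infinite loops, unique choice on Baire space is the least one, and none has a Borel domain.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the reasons why a class of problems in Weihrauch complexity~\cite{BGP21} is, or fails to be, closed under infinite loops.
We write $f\star g$ for the \emph{compositional product}, which uses $g$ first and $f$ afterwards~\cite{BP18}, and $\widehat{f}$ for the \emph{parallelization} of $f$.
The \emph{diamond} $f^\diamond$ of Neumann and Pauly~\cite{NP18} captures terminating while loops over $f$.
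The \emph{infinite loop} $f^\infty$ of Brattka~\cite{Bra26} captures computations that call $f$ again and again, where each call can depend on all earlier answers.
We say that $f$ is \emph{closed under composition} if $f\star f\leqW f$, and \emph{closed under infinite loops} if $f^\infty\leqW f$.

While loops are well understood. By a theorem of Westrick~\cite{Wes21}, a pointed problem is closed under composition if and only if $f^\diamond\leqW f$.
For infinite loops, Brattka treated the main classes one at a time.
Weak K\H{o}nig's lemma $\WKL$, which characterizes non-deterministic computability, is closed under infinite loops, and so are choice $\C_{\Baire}$ and unique choice $\UC_{\Baire}$ on Baire space.
The intermediate problems $\C_\IN$ and $\lim$ are not.
He also asked for a characterization of the problems, or of classes of problems, with $f^\infty\equivW\widehat{f^\diamond}$ \cite[Question~1.2]{Bra26}, and he proved this equivalence for pointed single-valued problems on Baire space.

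We obtain general answers with the help of the \emph{completion} $\overline{f}$ of Brattka and Gherardi~\cite{BG20,BG21}.
A problem is \emph{complete} if $\overline{f}\equivW f$.
Informally, one can call a complete problem without knowing that the input is valid.
The degrees of complete problems form the total Weihrauch lattice.
They include $\LPO$, $\WKL$, $\lim$, Ramsey's theorem and the completion of any problem.
Our first theorem is the counterpart of Westrick's theorem for infinite loops.

\begin{thm}[Least fixed point]
\label{thm:main-fixed}
For every complete problem $f$ we obtain:
\begin{enumerate}
\item $f^\infty\equivW\min_{\leqW}\{g: g\text{ is complete and }g\star f\leqW g\}$,
\item $f^\infty\leqW f\iff f\star f\leqW f$,
\item $f^\infty\equivW\widehat{f^\diamond}\iff\overline{\widehat{f^\diamond}}\star f\leqW\widehat{f^\diamond}$.
\end{enumerate}
\end{thm}

\noindent
Part (2) contains the closure of $\WKL$ as a special case.
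Part (3) answers Brattka's question for complete problems: it suffices to test whether one additional initial call of $f$ can be absorbed.
Other fixed point conditions lead to loops of other order types, as shown in Figure~\ref{fig:fixed}.

\begin{figure}[htb]
\centering
\begin{tabular}{l|c|l}
{\bf condition on $g$} & {\bf least solution} & {\bf loop}\\\hline
$g\star f\leqW g$ & $f^\infty$ & infinite loop\\
$f\star g\leqW g$ & $f^{\omega^*}$ & backward loop\\
$f\leqW g$ and $g\star g\leqW g$ & $f^\eta$ & dense loop
\end{tabular}
\caption{Least complete solutions for complete $f$. The last two conditions need not have any solution.}
\label{fig:fixed}
\end{figure}

\noindent
Backward loops can be paradoxical. This yields a well-foundedness theorem for arbitrary complete problems, even for continuous Weihrauch reducibility $\leqC$.

\begin{thm}[Well-foundedness]
\label{thm:main-wf}
There is no sequence $(f_n)_{n\in\IN}$ of complete problems with $\LPO\star f_{n+1}\leqC f_n$ for all $n$.
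For every complete $f$ with $\LPO\leqC f$ we have
\[f\lW f\star f\lW f\star f\star f\lW\dots\lW f^\infty\lW f^{\infty\infty}\lW\dots\]
\end{thm}

\noindent
Strictness of compositional powers is usually proved separately for each problem, and it can fail in unexpected ways, see~\cite{Pau20,Uft26}.
Among problems with finitely many output values we can say exactly where the paradox begins.

\begin{thm}[Maximality of non-determinism]
\label{thm:main-nd}
A problem $h$ with finitely many output values is reducible to a complete problem that is closed under infinite loops if and only if $h\leqC\WKL$.
\end{thm}

\noindent
Our last theorem concerns all problems, complete or not.
It shows that the negative results for $\C_\IN$ and $\lim$ are instances of a gap that extends through the whole Borel hierarchy.

\begin{thm}[Gap]
\label{thm:main-gap}
Let $f$ be closed under infinite loops with $\LPO\leqW f$.
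Then $\UC_{\Baire}\leqW f$, and $\dom(f)$ is not a Borel set.
Thus $\UC_{\Baire}$ is the least problem above $\LPO$ that is closed under infinite loops.
\end{thm}

\noindent
Several earlier ideas enter the proofs.
The use of the recursion theorem to iterate a reduction is due to Westrick~\cite{Wes21}; in her argument the recursion terminates, whereas ours does not.
An infinite unfolding of a reduction occurs in the squashing theorem of Dorais, Dzhafarov, Hirst, Mileti and Shafer~\cite{DDH+16}, which treats parallel products of total, finitely tolerant problems.
Pradic and Price~\cite{PP26} describe infinite loops categorically, by a fixed point construction on containers that is distinct from both the least and the greatest fixed point.
Theorem~\ref{thm:main-wf} rests on a variant of Yablo's paradox~\cite{Yab93}, and it is analogous to the well-foundedness theorems of Steel~\cite{Ste75} for Turing degrees and of Pakhomov and Walsh~\cite{PW21} for theories.
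The reduction in Theorem~\ref{thm:main-gap} follows the classical proof of the Lusin separation theorem.
It is related to Kleene's analysis of recursion in the number quantifier~\cite{Kle59} and to the descriptions of $\UC_{\Baire}$ in~\cite{Pau15,KMP20}.
For incomplete problems we do not settle Brattka's question, although we obtain a sufficient condition.

Section~\ref{sec:complete} collects the facts on complete problems that we need.
Theorem~\ref{thm:main-fixed} is proved in Section~\ref{sec:fixed}, and backward and dense loops are treated in Section~\ref{sec:dense}.
Sections~\ref{sec:wf}, \ref{sec:nd} and~\ref{sec:gap} contain the proofs of Theorems~\ref{thm:main-wf}, \ref{thm:main-nd} and~\ref{thm:main-gap}, respectively.

\section{Complete problems and recursion}
\label{sec:complete}

In this section we fix our notation and characterize complete problems in a form that combines well with the recursion theorem.
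Background can be found in~\cite{BGP21}.

All problems are multivalued maps $f:\In\Baire\mto\Baire$ with non-empty values on their domain.
Problems on other represented spaces are replaced by their realizer versions, and a number $n$ is identified with the constant sequence $\widehat{n}$.
A \emph{reduction} of $f$ to $g$ is a pair $(K,H)$ of partial functions on $\Baire$ such that, for all $p\in\dom(f)$,
\[K(p)\in\dom(g)\quad\text{and}\quad H\langle p,r\rangle\in f(p)\text{ for all }r\in g(K(p)).\]
We write $f\leqW g$ if there is a computable reduction and $f\leqC g$ if there is a continuous one.
The latter means that there is a reduction that is computable relative to some oracle.
All our proofs relativize.
A problem is \emph{pointed} if it has a computable instance.

Let $\U\langle q,p\rangle=\U_q(p)$ be the computable universal function on Baire space.
By the smn-theorem, for every computable partial $F$ there is a total computable $S$ with $\U_{S(q)}(p)=F\langle q,p\rangle$ for all $\langle q,p\rangle\in\dom(F)$.
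The compositional product is
\[f\star g:=\langle\id\times f\rangle\circ\U\circ\langle\id\times g\rangle.\]
On degrees it is associative and monotone, and $f'\circ g'\leqW f\star g$ whenever $f'\leqW f$ and $g'\leqW g$ \cite{BP18}.
We write $f^{[n]}$ for the $n$-fold compositional product of $f$.

The following form of the product is convenient.
Let $[r_1,\dots,r_m]\in\Baire$ be a code of a finite list, including its length.
The problem $\Seq(f_1,\dots,f_n)$ maps $q$ to the set of all $\langle r_1,\dots,r_n\rangle$ with
\[r_i\in f_i(\U_q[r_1,\dots,r_{i-1}])\quad\text{for }i=1,\dots,n.\]
Its domain consists of those $q$ for which each of these calls is defined and lies in $\dom(f_i)$, for all correct earlier answers.
This problem is a composition of $n$ problems that are reducible to $f_1,\dots,f_n$, respectively. Hence
\begin{equation}
\label{eq:seq}
\Seq(f_1,\dots,f_n)\leqW f_n\star\dots\star f_1.
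\end{equation}

\begin{defi}[Infinite loops \cite{Bra26}]
A \emph{run} of $f$ is a finite or infinite sequence $x_0,x_1,\dots$ such that, writing $x_i=\langle q_i,p_i\rangle$, each $x_{i+1}$ equals $\U_{q_i}(r)$ for some $r\in f(p_i)$.
The problem $f^\infty$ maps $x_0$ to the set of all infinite runs $\langle x_0,x_1,\dots\rangle$.
Its domain consists of those $x_0$ such that every $\langle q,p\rangle$ on a finite run from $x_0$ satisfies $p\in\dom(f)$ and $f(p)\In\dom(\U_q)$.
\end{defi}

\noindent
For pointed $f$ and all $n$ we have by \cite[Propositions~3.5 and~4.2]{Bra26}
\begin{equation}
\label{eq:basic}
f^{[n]}\leqW f^\diamond\leqW\widehat{f^\diamond}\leqW f^\infty\quad\text{and}\quad\widehat{f}\leqW f^\infty.
\end{equation}
Let $(\Phi_e)_{e\in\IN}$ be a standard numbering of the computable partial functions on $\Baire$.
The next lemma allows a program $P(w)$ to refer to the function $P$ and to its index.

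\begin{lem}[Recursion]
\label{lem:recursion}
For every computable $F:\In\IN\times\Baire\times\Baire\to\Baire$ there is an $e$ such that $P:=\Phi_e$ is total and $\U_{P(w)}(r)=F(e,w,r)$ whenever the right-hand side is defined.
\end{lem}
\begin{proof}
The smn-theorem yields a total computable $S$ with $\U_{S(e,w)}(r)=F(e,w,r)$ on $\dom(F)$.
Kleene's recursion theorem yields an $e$ with $\Phi_e=S(e,\cdot)$.
\end{proof}

\noindent
For $p\in\Baire$ let $p-1$ be the finite or infinite sequence that is obtained by deleting all zeros from $p$ and subtracting $1$ from the remaining entries.
Every computable partial function $F$ has a \emph{padded version} $F^+$, i.e., a total computable function with $F^+(p)-1=F(p)$ for all $p\in\dom(F)$.
It adds $1$ to each output digit and writes zeros while it waits.
An index of $F^+$ can be computed from an index of $F$.

\begin{defi}[Completion \cite{BG20}]
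The \emph{completion} of $f$ is the total problem
\[\overline{f}(p):=\begin{cases}\{r:r-1\in f(p-1)\}&\text{if }p-1\in\dom(f),\\ \Baire&\text{otherwise.}\end{cases}\]
We call $f$ \emph{complete} if $\overline{f}\equivW f$.
\end{defi}

\noindent
Completion is a closure operator on Weihrauch degrees~\cite{BG20}.
In particular, $\overline{f}$ is complete, and completeness is a property of the degree.
Complete problems are pointed.
We write $f^-$ for the problem $p\mapsto f(p-1)$, which is defined if $p-1\in\dom(f)$.
We call a reduction $(K,H)$ to $g$ \emph{safe} if $K$ is total and all its values lie in $\dom(g)$.

\begin{lem}[Safe reductions]
\label{lem:safe}
For every problem $g$ the following are equivalent:
\begin{enumerate}
\item $g$ is complete,
\item every $f\leqW g$ has a safe computable reduction to $g$,
\item $g^-$ has a safe computable reduction to $g$.
\end{enumerate}
\end{lem}
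\begin{proof}
(1)$\Rightarrow$(2) Let $(K_0,H_0)$ reduce $f$ to $g$ and let $(K_1,H_1)$ reduce $\overline{g}$ to $g$.
Since $\overline{g}$ is total, $K:=K_1K_0^+$ is total with values in $\dom(g)$.
If $p\in\dom(f)$ and $r\in g(K(p))$, then $H_1\langle K_0^+(p),r\rangle-1\in g(K_0(p))$, and $H_0$ turns this into an element of $f(p)$.\\
(2)$\Rightarrow$(3) This holds since $g^-\leqW g$.\\
(3)$\Rightarrow$(1) If $(K,H)$ is a safe reduction of $g^-$ to $g$, then $(K,H^+)$ reduces $\overline{g}$ to $g$.
\end{proof}

\noindent
We fix a total computable $\pi$ such that $\pi(z)-1=p$ whenever $z-1=\langle q,p\rangle$.
The following closure properties are routine, and we include the proof for convenience.

\begin{lem}
\label{lem:closure}
If $f$ and $g$ are complete, then so are $\widehat{f}$ and $f\star g$.
\end{lem}
\begin{proof}
Let $(K_f,H_f)$ and $(K_g,H_g)$ be safe reductions of $f^-$ to $f$ and of $g^-$ to $g$.
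We verify Lemma~\ref{lem:safe}~(3).
For $\widehat{f}$ we apply $K_f$ to a padded version of each component of $z-1$.
For $f\star g$ let $N$ be a padded version of
\[\langle z,r\rangle\mapsto\U_q(H_g\langle\pi(z),r\rangle),\quad\text{where }z-1=\langle q,p\rangle.\]
Let $S$ be total computable with $\U_{S(z)}(r)=\langle v,K_f\pi(v)\rangle$ for $v:=N\langle z,r\rangle$.
Then $\langle S(z),K_g\pi(z)\rangle\in\dom(f\star g)$ for every $z$.
Suppose that $z-1\in\dom(f\star g)$ and that $\langle v,u\rangle$ solves this instance.
Then $v-1$ has the form $\langle s,t\rangle$, and $\langle s,H_f\langle\pi(v),u\rangle\rangle\in(f\star g)(z-1)$.
\end{proof}

\section{Infinite loops as least fixed points}
\label{sec:fixed}

In this section we prove Theorem~\ref{thm:main-fixed}.
We begin with a lemma that lets us describe infinite loops by state machines.

Let $A,B$ be computable partial functions.
An \emph{$(A,B)$-run} over $f$ is a sequence of states with $z_{i+1}=B\langle z_i,r_i\rangle$ for some $r_i\in f(A(z_i))$.
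We call $z_0$ \emph{admissible} if for every state $z$ on a finite such run from $z_0$ we have $A(z)\in\dom(f)$, and $B\langle z,r\rangle$ is defined for all $r\in f(A(z))$.

\begin{lem}[Loop programs]
\label{lem:programs}
There is a computable $C$ such that for every admissible $z_0$ we have $C(z_0)\in\dom(f^\infty)$, and from each element of $f^\infty(C(z_0))$ one can uniformly compute an infinite $(A,B)$-run from $z_0$.
\end{lem}
\begin{proof}
The injective recursion theorem \cite[Theorem~2.4]{Bra26} is a version of Lemma~\ref{lem:recursion} in which $P$ has a computable left inverse, provided that $F$ uses $P$ only as a function.
It yields such a $P$ with
\[\U_{P(z)}(r)=C(B\langle z,r\rangle),\quad\text{where }C(z):=\langle P(z),A(z)\rangle,\]
whenever the right-hand side is defined.
For admissible $z_0$, the runs of $f$ from $C(z_0)$ are exactly the sequences $C(z_0),C(z_1),\dots$ for $(A,B)$-runs $z_0,z_1,\dots$.
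The left inverse of $P$ recovers the states.
\end{proof}

\begin{prop}
\label{prop:fixed}
For every problem $f$ we obtain:
\begin{enumerate}
\item $f^\infty\star f\leqW f^\infty$,
\item $f^\infty$ is complete, if $f$ is complete.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We use states of the forms $0\langle q,p\rangle$ and $1\langle s,\langle q,p\rangle\rangle$.
In both cases $A$ returns $p$.
On the answer $r$, the function $B$ moves to $1\U_q(r)$ in the first case and to $1\langle s,\U_q(r)\rangle$ in the second.
If $\langle q,p\rangle\in\dom(f^\infty\star f)$, then $0\langle q,p\rangle$ is admissible.
An infinite $(A,B)$-run from this state provides $\langle s,t\rangle=\U_q(r)$ for some $r\in f(p)$, together with an element of $f^\infty(t)$.
Now Lemma~\ref{lem:programs} applies.\\
(2) Let $(K,H)$ be a safe reduction of $f^-$ to $f$.
Let $A:=K\pi$ and let $B$ be a padded version of
\[\langle z,r\rangle\mapsto\U_q(H\langle\pi(z),r\rangle),\quad\text{where }z-1=\langle q,p\rangle.\]
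Both functions are total and $A$ takes values in $\dom(f)$, so every state is admissible.
If $z_0-1\in\dom(f^\infty)$ and $z_0,z_1,\dots$ is an $(A,B)$-run, then by induction $z_0-1,z_1-1,\dots$ is a run of $f$.
Hence Lemma~\ref{lem:programs} yields a safe reduction of $(f^\infty)^-$ to $f^\infty$.
\end{proof}

\noindent
The main step is the following converse.
We build an instance of $g$ that asks for one step of the loop, followed by a solution to the instance for the rest of the loop.
This recursion has no base case, so the validity of the instance cannot be proved by induction.
It is guaranteed by safety instead.

\begin{thm}[Corecursion]
\label{thm:corecursion}
Let $f$ be any problem and let $g$ be complete. Then $g\star f\leqW g$ implies $f^\infty\leqW g$.
\end{thm}
\begin{proof}
By \eqref{eq:seq} and Lemma~\ref{lem:safe} there is a safe computable reduction $(K,H)$ of $\Seq(f,g)$ to $g$.
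By Lemma~\ref{lem:recursion} there is a total computable $P$ such that, with $R:=KP$ and $x=\langle q,p\rangle$,
\[\U_{P(x)}[\,]=p\quad\text{and}\quad\U_{P(x)}[r]=R(\U_q(r))\text{ for all }r\in\dom(\U_q).\]
Since the reduction is safe, $R$ is total with values in $\dom(g)$.

Let $x=\langle q,p\rangle\in\dom(f^\infty)$.
Then $p\in\dom(f)$, and for each $r\in f(p)$ the value $\U_q(r)$ is defined and lies in $\dom(f^\infty)$.
Hence $P(x)\in\dom(\Seq(f,g))$.
For $y\in g(R(x))$ we therefore obtain $H\langle P(x),y\rangle=\langle r,y'\rangle$ with
\[r\in f(p)\quad\text{and}\quad y'\in g(R(x')),\quad\text{where }x':=\U_q(r).\]
Thus the computable map $(x,y)\mapsto(x',y')$ sends the set
\[\{(x,y):x\in\dom(f^\infty)\text{ and }y\in g(R(x))\}\]
into itself, and $x'$ is a successor of $x$ in a run of $f$.
Given $x_0\in\dom(f^\infty)$ and one solution $y_0\in g(R(x_0))$, we iterate this map and obtain an element of $f^\infty(x_0)$.
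\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-fixed}]
(1) This follows from Proposition~\ref{prop:fixed} and Theorem~\ref{thm:corecursion}.\\
(2) One direction is Theorem~\ref{thm:corecursion} with $g=f$, and the other follows from \eqref{eq:basic}.\\
(3) Let $g:=\widehat{f^\diamond}$.
If $f^\infty\equivW g$, then $g$ is complete and $\overline{g}\star f\leqW g$ by Proposition~\ref{prop:fixed}.
Conversely, let $\overline{g}\star f\leqW g$.
Since $f$ is pointed, we have $\overline{g}\leqW\overline{g}\star f\leqW g\leqW\overline{g}$.
Theorem~\ref{thm:corecursion} yields $f^\infty\leqW\overline{g}\leqW g$, and \eqref{eq:basic} yields the inverse reduction.
\end{proof}

\noindent
The implication from right to left in (3) only used that $f$ is pointed.
Completeness cannot be dropped in (2), as $\C_\IN$ shows.
Since $\WKL$ is complete~\cite{BG20} and closed under composition~\cite{BBP12}, we recover Brattka's theorem $\WKL^\infty\equivW\WKL$ without any analysis of closed sets.
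The same method decides when an infinite loop collapses to one of the weaker operators.

\begin{cor}[Collapse of infinite loops]
\label{cor:collapse}
For complete $f$ and $n\geq1$ we obtain:
\begin{enumerate}
\item $f^\infty\equivW f^{[n]}\iff f^{[n+1]}\leqW f^{[n]}$,
\item $f^\infty\equivW f^\diamond\iff f^\diamond$ is complete,
\item $f^\infty\equivW\widehat{f}\iff\widehat{f}\star f\leqW\widehat{f}$,
\item $f^\infty\equivW\widehat{f}$, if all output values of $f$ are natural numbers.
\end{enumerate}
\end{cor}
\begin{proof}
The problems $f^{[n]}$ and $\widehat{f}$ are complete by Lemma~\ref{lem:closure}, and $f^\diamond\star f\leqW f^\diamond$ always holds.
Hence (1)--(3) follow from Theorem~\ref{thm:main-fixed}~(1), Proposition~\ref{prop:fixed} and \eqref{eq:basic}.
For (4) we verify the condition in (3).
Given $\langle q,p\rangle$, we apply a safe reduction of $(\widehat{f}\,)^-$ to $\widehat{f}$ to a padded version of the second component of $\U_q(\widehat{m})$, for each $m\in\IN$.
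All resulting instances are valid, so one call of $\widehat{f}$ solves them together with $p$.
The answer $m\in f(p)$ tells us which solution to use.
\end{proof}

\noindent
Part (4) is an infinite version of a result of Sold\`a and Valenti~\cite{SV23} on while loops over complete first-order problems.

\section{Backward and dense loops}
\label{sec:dense}

The proof of Theorem~\ref{thm:corecursion} does not rely on the existence of a first call.
In this section we exploit this for loops whose time axis is not well-ordered.

We order $\{0,1\}^*$ linearly by $\sigma0\tau\prec\sigma\prec\sigma1\tau$ for all words $\sigma,\tau$.
The result has the order type of the rationals, and we denote it by $\eta$.
The suborder $\{0\}^*$ is an infinite descending chain, which we denote by $\omega^*$.
For $L\in\{\omega^*,\eta\}$ we code families $y=(y_\tau)_{\tau\in L}$ of points in $\Baire$ by single points.
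The \emph{past} $y^{\prec\sigma}$ is obtained from $y$ by replacing $y_\tau$ by $\widehat{0}$ for all $\tau\succeq\sigma$.

\begin{defi}[Backward and dense loops]
\label{def:dense}
Let $L\in\{\omega^*,\eta\}$ and $x=(x_\sigma)_{\sigma\in L}$.
By $f^L(x)$ we denote the set of all $y=(y_\sigma)_{\sigma\in L}$ such that for each $\sigma\in L$
\[y_\sigma-1\in f(\U_{x_\sigma}(y^{\prec\sigma})),\quad\text{provided that }\U_{x_\sigma}(y^{\prec\sigma})\text{ is defined and lies in }\dom(f).\]
We say that $f$ \emph{admits backward loops} (for $L=\omega^*$) or \emph{dense loops} (for $L=\eta$) if $f^L(x)\neq\emptyset$ for all $x$.
In this case $f^L$ is a total problem.
\end{defi}

\noindent
Thus the call at time $\sigma$ can depend on the answers to all the infinitely many earlier calls.

\begin{thm}[Backward and dense loops]
\label{thm:dense}
Let $f$ be any problem.
\begin{enumerate}
\item There is a complete $g$ with $\overline{f}\star g\leqW g$ if and only if $f$ admits backward loops. In this case $f^{\omega^*}$ is the least such $g$.
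\item There is a complete $g$ with $f\leqW g$ and $g\star g\leqW g$ if and only if $f$ admits dense loops. In this case $f^\eta$ is the least such $g$.
\end{enumerate}
\end{thm}
\begin{proof}
Firstly, let $g$ be as in (2).
Then $\overline{f}\leqW g$, so there is a safe computable reduction $(K,H)$ of $\Seq(g,\overline{f},g)$ to $g$.
The three calls will deal with the left subtree of a node, the node itself and its right subtree.

A \emph{position} $w$ consists of an input $x$ and a finite list of steps.
A step is either a left step $\ell$ or a right step $(r_0,s)$ with $r_0,s\in\Baire$.
We write $w\ell$ and $w(r_0,s)$ for the extensions of $w$ by one step.
The node $\sigma(w)\in\{0,1\}^*$ is obtained by reading left steps as $0$ and right steps as $1$.

Given a function $P$, we unfold pairs $(w,r)$ as follows.
If $H\langle P(w),r\rangle=\langle r_0,s,r_1\rangle$, then $(w,r)$ has the \emph{label} $s$, the left child $(w\ell,r_0)$ and the right child $(w(r_0,s),r_1)$.
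By iteration, $(w,r)$ assigns labels to the nodes that extend $\sigma(w)$, as far as these computations converge.
From $w$ and a further point $r_0$ we can then try to label all nodes $\tau\prec\sigma(w)$.
There are three kinds of such nodes.
\begin{itemize}
\item The extensions of $\sigma(w)0$ are labeled by unfolding $(w\ell,r_0)$.
\item If $w'(r_0',s')$ is an initial part of $w$, then $\sigma(w')$ receives the label $s'$.
\item In the same situation, the extensions of $\sigma(w')0$ are labeled by unfolding $(w'\ell,r_0')$.
\end{itemize}
Let $\mathrm{past}(w,r_0)$ be this family, filled up with $\widehat{0}$, and let
\[M\langle w,r_0\rangle:=\U_{x_{\sigma(w)}}(\mathrm{past}(w,r_0)).\]
An index of the partial function $M$ can be computed from an index of $P$.
Hence Lemma~\ref{lem:recursion} yields a total computable $P$ such that, with $R:=KP$,
\[\U_{P(w)}[\,]=R(w\ell),\qquad\U_{P(w)}[r_0]=M^+\langle w,r_0\rangle,\qquad\U_{P(w)}[r_0,s]=R(w(r_0,s)).\]
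The function $R$ is total with values in $\dom(g)$, and $M^+$ and $\overline{f}$ are total.
Therefore $P(w)\in\dom(\Seq(g,\overline{f},g))$ for every position $w$.

Call $(w,r)$ \emph{correct} if $r\in g(R(w))$.
For a correct pair, $H\langle P(w),r\rangle=\langle r_0,s,r_1\rangle$ is defined, both children are correct, and $s\in\overline{f}(M^+\langle w,r_0\rangle)$.
Now let $w_0$ be the position with input $x$ and no steps, and let $r\in g(R(w_0))$.
Unfolding $(w_0,r)$ gives a correct pair $(w,r')$ and a label $y_\sigma$ at every node $\sigma$, and $y$ is uniformly computable from $x$ and $r$.
If $(w\ell,r_0)$ is the left child of this pair, then $\mathrm{past}(w,r_0)=y^{\prec\sigma}$ by construction.
So if $\U_{x_\sigma}(y^{\prec\sigma})$ is defined and lies in $\dom(f)$, it equals $M^+\langle w,r_0\rangle-1$, and $y_\sigma-1$ is a solution to it.
This shows $y\in f^\eta(x)$.
Hence $f$ admits dense loops and $f^\eta\leqW g$.

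If $g$ is as in (1), then we use $\Seq(g,\overline{f})$ and omit the third call and all right steps.
The same proof shows that $f$ admits backward loops and that $f^{\omega^*}\leqW g$.

Secondly, suppose that $f^L$ has non-empty values.
By the smn-theorem we can compute from every $z$ a family $x'$ such that $\U_{x'_\sigma}$ extends $\U_{x_\sigma}$ for all $\sigma$ in the case that $x=z-1$ is infinite.
Then $f^L(x')\In f^L(x)$, so $f^L$ is complete by Lemma~\ref{lem:safe}.

It remains to verify the inequalities.
For a family $v$ let $v^i:=(v_{i\tau})_\tau$.
Let $\langle q,x\rangle$ be an instance of $\overline{f}\star f^{\omega^*}$ or of $f^\eta\star f^\eta$.
We compute a family $x^*$ with $\U_{x^*_{0\sigma}}(v)=\U_{x_\sigma}(v^0)$ whenever the right-hand side is defined.
Since $(y^{\prec0\sigma})^0=(y^0)^{\prec\sigma}$, every $y\in f^L(x^*)$ satisfies $y^0\in f^L(x)$.
Hence $\langle s,t\rangle:=\U_q(y^0)$ is defined.
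The programs at the remaining nodes can compute $t$, since $y^0$ belongs to their past.
For $L=\omega^*$ the program at the root $\varepsilon$ outputs $t-1$.
Then $y_\varepsilon\in\overline{f}(t)$, and we return $\langle s,y_\varepsilon\rangle$.
For $L=\eta$ the program at $1\sigma$ maps $v$ to $\U_{t_\sigma}(v^1)$.
Then $y^1\in f^\eta(t)$, and we return $\langle s,y^1\rangle$.
Finally, $f\leqW f^\eta$ is witnessed by a constant program at the root.
\end{proof}

\noindent
Together with Theorem~\ref{thm:main-fixed} this describes all complete problems that are closed under infinite loops.

\begin{cor}
\label{cor:dense}
Up to equivalence, the complete problems that are closed under infinite loops are exactly the problems $f^\eta$ such that $f$ admits dense loops.
In particular, $\WKL^\eta\equivW\WKL$.
\end{cor}

\section{Well-foundedness}
\label{sec:wf}

The problem $\LPO$ does not admit backward loops, since there is no binary sequence in which each entry is $1$ exactly if all later entries are $0$.
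This is Yablo's paradox~\cite{Yab93}.
In this section we turn the paradox into a structure theorem.
For the next section it is important to do this for problems that are weaker than $\LPO$.
We identify $k$ with $\{0,\dots,k-1\}$.

\begin{defi}[Avoiding the maximum]
For $k\geq2$ we define
\[\AM_k:k^\IN\mto k,\ p\mapsto\{i<k:i\neq\max\nolimits_n p(n)\}.\]
\end{defi}

\noindent
Clearly, $\AM_2\equivW\LPO$.

\begin{thm}[Well-foundedness]
\label{thm:wf}
Let $k\geq2$. There is no sequence $(f_n)_{n\in\IN}$ of complete problems with $\AM_k\star f_{n+1}\leqC f_n$ for all $n$.
\end{thm}
\begin{proof}
Assume that there is such a sequence.
By \eqref{eq:seq} and Lemma~\ref{lem:safe} there are safe continuous reductions $(K_n,H_n)$ of $\Seq(f_{n+1},\AM_k)$ to $f_n$.
We work relative to an oracle that makes all of them uniformly computable.

Given a function $P$, a number $n$ and a point $r$, consider the process that starts with $r_{n+1}:=r$ and computes
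\begin{equation}
\label{eq:unfold}
\langle r_{m+1},b_m\rangle:=H_m\langle P(m),r_m\rangle
\end{equation}
for all $m>n$, by dovetailing.
Let $N(n,r)\in k^\IN$ be the sequence that lists every value $b_m<k$ produced by this process, with zeros inserted while waiting.
The function $N$ is total, and its index can be computed from an index of $P$.
By Lemma~\ref{lem:recursion} there is a total $P$ with
\[\U_{P(n)}[\,]=K_{n+1}P(n+1)\quad\text{and}\quad\U_{P(n)}[r]=N(n,r).\]
By safety, $P(n)\in\dom(\Seq(f_{n+1},\AM_k))$ for all $n$.

Choose $r_0\in f_0(K_0P(0))$ and apply \eqref{eq:unfold} for all $m\geq0$.
By induction, all these values are defined, and we have
\[r_{n+1}\in f_{n+1}(K_{n+1}P(n+1))\quad\text{and}\quad b_n\in\AM_k(N(n,r_{n+1})).\]
The process that defines $N(n,r_{n+1})$ produces exactly the values $b_m$ with $m>n$. Hence
\[b_n\neq\max\nolimits_{m>n}b_m\quad\text{for all }n.\]
Let $i<k$ be the largest value that occurs infinitely often among the $b_n$.
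There is an $n$ with $b_n=i$ after which no larger value occurs.
Then $b_n=\max_{m>n}b_m$, a contradiction.
\end{proof}

\begin{cor}[Strict hierarchies]
\label{cor:strict}
Let $k\geq2$.
\begin{enumerate}
\item $\AM_k\star g\nleqC g$ for every complete $g$.
\item If $f$ is complete and $\AM_k\leqC f$, then
\[f\lW f^{[2]}\lW f^{[3]}\lW\dots\lW f^\infty\lW f^{\infty\infty}\lW\dots,\]
and none of these reductions can be reversed continuously.
\end{enumerate}
\end{cor}
\begin{proof}
(1) We apply Theorem~\ref{thm:wf} to a constant sequence.\\
(2) The reductions hold by \eqref{eq:basic}.
Every problem $g$ in the chain is complete by Lemma~\ref{lem:closure} and Proposition~\ref{prop:fixed}.
Moreover, $\AM_k\star g\leqC f\star g$, and $f\star g$ is reducible to the successor of $g$ in the chain.
Now (1) applies.
\end{proof}

\noindent
The case $k=2$ of these two results is Theorem~\ref{thm:main-wf}.
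It assigns to every complete problem $f$ the ordinal
\[\mathrm{rk}(f):=\sup\{\mathrm{rk}(g)+1:g\text{ is complete and }\LPO\star g\leqC f\}.\]
This rank is monotone with respect to $\leqC$, and it increases strictly when we append one call of $\LPO$.
Completeness is needed, since $\LPO\star\C_\IN\leqW\C_\IN$.
The order of the factors matters as well, since $\lim\star\,\LPO\leqW\lim$.

\begin{exa}
Ramsey's theorem $\RT^n_k$ is complete for $n\geq1$ and $k\geq2$.
Indeed, given a padded coloring, let $m(t)\leq t$ be the last point up to which the coloring is known at time $t$.
We give $t_1<\dots<t_n$ the color of $m(t_1)<\dots<m(t_n)$ if these points exist and are distinct, and the color $0$ otherwise.
This is always a valid instance.
If the given coloring is total, then $m$ maps infinite homogeneous sets to infinite homogeneous sets.
Since $\LPO\leqW\RT^n_k$, Corollary~\ref{cor:strict} applies to $\RT^n_k$.
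It also applies to the completion of every problem above $\LPO$.
\end{exa}

\noindent
Read in the other direction, our results say that a problem that is closed under composition is incomplete if it lies above $\LPO$, or if it is not parallelizable.
This gives a common reason for the incompleteness of choice problems such as $\C_\IN$, $\C_{\mathbb{R}}$ and $\C_{\Baire}$, which was established in~\cite{BG21}.

\section{Loops and non-determinism}
\label{sec:nd}

In this section we show that $\AM_k$ is the only obstruction for problems with $k$ output values.
The key is a dichotomy for the choice problem $\C_k$, which asks for an element of a non-empty subset of $k$, given an enumeration of its complement.
No definability assumption is needed.
Dichotomies for mere continuity of problems with outputs in $\IN$ were studied by Pauly and Sold\`a~\cite{PS24}.

\begin{prop}[Dichotomy]
\label{prop:dichotomy}
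Let $k\geq2$ and $h:\In\Baire\mto k$. Then $h\leqC\C_k$ or $\AM_k\leqC h$.
\end{prop}
\begin{proof}
All topological notions refer to the space $X:=\dom(h)$.
For $i<k$ let $E_i:=\{x\in X:i\notin h(x)\}$.
For sequences of distinct values we define
\[F(i):=E_i\quad\text{and}\quad F(i,j_1,\dots,j_m):=E_i\cap\cl(F(j_1,\dots,j_m)).\]

\emph{Case 1: $F(\vec{\imath}\,)\neq\emptyset$ for some enumeration $\vec{\imath}$ of $k$.}
After renaming the values we can assume $\vec{\imath}=(0,\dots,k-1)$.
The sets $F_j:=F(j,\dots,k-1)$ satisfy $F_j\In E_j$ and $F_j\In\cl(F_l)$ for $j<l$.
Fix $x_0\in F_0$.
Given $p\in k^\IN$, let $m_n:=\max\{0,p(0),\dots,p(n-1)\}$.
We choose points $x_n\in F_{m_n}$ that depend only on the first $n$ digits of $p$.
If $m_{n+1}=m_n$, then we let $x_{n+1}:=x_n$.
Otherwise we choose $x_{n+1}\in F_{m_{n+1}}$ that agrees with $x_n$ on the first $n$ digits.
The sequence $(x_n)$ is eventually constant.
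Its limit $K(p)$ agrees with $x_n$ on the first $n$ digits, so $K$ is continuous.
Since $K(p)\in E_{\max p}$, we have $h(K(p))\In\AM_k(p)$.
Thus $\AM_k\leqC h$.

\emph{Case 2: $F(\vec{\imath}\,)=\emptyset$ for every enumeration $\vec{\imath}$ of $k$.}
We prove the following claim for non-empty $S\In k$ by induction on $|S|$.
\begin{quote}
If $O$ is open and disjoint from $F(\vec{\imath}\,)$ for all enumerations $\vec{\imath}$ of $S$, then there are open sets $V_j$ with $E_j\cap O\In V_j\In O$ for $j\in S$ and $\bigcap_{j\in S}V_j=\emptyset$.
\end{quote}
If $S=\{j\}$, then $V_j:=\emptyset$ works.
Let $|S|>1$.
For $i\in S$ let $O_i$ be obtained from $O$ by removing $\cl(F(\vec{\jmath}\,))$ for all enumerations $\vec{\jmath}$ of $S\setminus\{i\}$.
Then $O_i$ is open, and $E_i\cap O\In O_i$ by the assumption on $O$.
The induction hypothesis for $O_i$ and $S\setminus\{i\}$ yields open sets $V^i_j$ for $j\in S\setminus\{i\}$, and we let $V^i_i:=O_i$.
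Since $X$ has a countable base of clopen sets, there are pairwise disjoint open sets $O_i'\In O_i$ with $\bigcup_iO_i'=\bigcup_iO_i$.
We define
\[V_j:=\bigcup\nolimits_{i\in S}(O_i'\cap V^i_j).\]
A point of $E_j\cap O$ lies in $O_j$, hence in some $O_i'$, and then it lies in $V^i_j$.
A point of $\bigcap_jV_j$ would lie in a single $O_i'$ and hence in $\bigcap_jV^i_j=\emptyset$.
This proves the claim.

We apply the claim with $S=k$ and $O=X$.
For each $x\in X$ the set $\{j<k:x\notin V_j\}$ is a non-empty subset of $h(x)$, and its complement can be enumerated continuously in $x$.
Thus $h\leqC\C_k$.
\end{proof}

\noindent
We obtain the following extended version of Theorem~\ref{thm:main-nd}.

\begin{thm}[Maximality of non-determinism]
\label{thm:nd}
For $k\geq2$ and $h:\In\Baire\mto k$ the following are equivalent:
\begin{enumerate}
\item $h\leqC\WKL$,
\item $h$ admits dense loops,
\item $h\leqW g$ for some complete $g$ that is closed under infinite loops,
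\item $h$ admits backward loops,
\item there are complete problems $f_n$ with $h\star f_{n+1}\leqC f_n$ for all $n$,
\item $\AM_k\nleqC h$.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) We apply Theorem~\ref{thm:dense}~(2) with $g=\WKL$, relative to an oracle for the reduction.
The property of admitting dense loops does not depend on the oracle.\\
(2)$\Rightarrow$(3) By Theorem~\ref{thm:dense}~(2) and Theorem~\ref{thm:main-fixed}~(2) we can take $g=h^\eta$.\\
(3)$\Rightarrow$(4) We have $\overline{h}\star g\leqW g\star g\leqW g$, so Theorem~\ref{thm:dense}~(1) applies.\\
(4)$\Rightarrow$(5) By Theorem~\ref{thm:dense}~(1) we can take $f_n=h^{\omega^*}$ for all $n$.\\
(5)$\Rightarrow$(6) This follows from Theorem~\ref{thm:wf}.\\
(6)$\Rightarrow$(1) This follows from Proposition~\ref{prop:dichotomy}, since $\C_k\leqW\WKL$.
\end{proof}

\noindent
Hence, up to an oracle, no complete problem that is closed under composition solves any finite-valued problem beyond those that $\WKL$ already solves.
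Every other finite-valued problem can take the place of $\LPO$ in Theorem~\ref{thm:main-wf}.

\section{Loops on incomplete problems}
\label{sec:gap}

By Corollary~\ref{cor:strict}, a problem above $\LPO$ that is closed under infinite loops cannot be complete.
In this section we show that it has to be very strong and that its domain has to be complicated.

We represent trees on $\IN$ by their characteristic functions.
Let $\Sep$ be the following separation problem, whose parallelization was studied in~\cite{KMP20}.
An instance is a pair $(S,T)$ of trees that are not both ill-founded.
A solution is a bit that is $1$ if $S$ is ill-founded and $0$ if $T$ is ill-founded.

\begin{lem}
\label{lem:sep}
If $\LPO\leqW f$ and $f^\infty\leqW f$, then $\Sep\leqW f$.
\end{lem}
\begin{proof}
The problem $f$ is pointed, so $\widehat{f}\leqW f$ and $f\star f\leqW f$ by \eqref{eq:basic}.
Let $Q:2^\IN\to2$ be defined by
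\[Q(p)=1\iff(\exists i)(\forall j)\;p\langle i,j\rangle=1.\]
Then $Q\leqW\LPO\star\widehat{\LPO}\leqW f$.
Hence there is a computable reduction $(K,H)$ of $\Seq(\widehat{f},Q)$ to $f$, which need not be safe.

We consider tuples $w=(S,T,\sigma,\tau)$ with words $\sigma,\tau\in\IN^*$ of equal length, and we write $w_{ij}:=(S,T,\sigma i,\tau j)$.
Given $P$, let $R:=KP$ and let $B(w,r)$ be the second component of $H\langle P(w),r\rangle$.
By Lemma~\ref{lem:recursion} there is a total computable $P$ that behaves as follows, whenever the described values are defined.
\begin{itemize}
\item If $\sigma\notin S$ or $\tau\notin T$, then the first call of the program $P(w)$ is a fixed computable instance of $\widehat{f}$.
The second call is $\widehat{0}$ if $\sigma\notin S$ and $\widehat{1}$ otherwise.
\item If $\sigma\in S$ and $\tau\in T$, then the first call is the family $(R(w_{ij}))_{i,j}$.
On the answer $(r_{ij})_{i,j}$, the second call is the sequence $\langle i,j\rangle\mapsto B(w_{ij},r_{ij})$.
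\end{itemize}
Let $(S,T)\in\dom(\Sep)$.
Then the tree of all pairs $(\sigma,\tau)\in S\times T$ of equal length is well-founded.
By induction along this tree we show that $R(w)\in\dom(f)$ and that for all $r\in f(R(w))$ the bit $B(w,r)$ is defined and satisfies
\begin{enumerate}
\item[(a)] $B(w,r)=1$, if $S$ has an infinite path through $\sigma$,
\item[(b)] $B(w,r)=0$, if $T$ has an infinite path through $\tau$.
\end{enumerate}
For pairs outside the tree this is immediate.
For a pair in the tree, the induction hypothesis shows that $P(w)\in\dom(\Seq(\widehat{f},Q))$.
Hence $R(w)\in\dom(f)$, and $B(w,r)$ is the truth value of
\[(\exists i)(\forall j)\;B(w_{ij},r_{ij})=1\]
for certain $r_{ij}\in f(R(w_{ij}))$.
In case (a) some $\sigma i$ lies on a path of $S$, and this $i$ witnesses the statement.
In case (b) some $\tau j$ lies on a path of $T$, and this $j$ refutes the statement for every $i$.
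For empty $\sigma$ and $\tau$ the functions $R$ and $B$ give the desired reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-gap}]
By Lemma~\ref{lem:sep} and \eqref{eq:basic} we have $\widehat{\Sep}\leqW f$.
An instance of $\UC_{\Baire}$ can be converted into a tree with a unique infinite path $x$.
For $n,m\in\IN$ we form the subtree of all words that are compatible with $x(n)=m$, and the subtree of all words that are compatible with $x(n)\neq m$.
Exactly one of them is ill-founded, so $\Sep$ decides whether $x(n)=m$.
Thus $\UC_{\Baire}\leqW\widehat{\Sep}\leqW f$.
The problem $\UC_{\Baire}$ lies above $\LPO$ and is closed under infinite loops by \cite[Corollary~5.4]{Bra26}, so it is the least such problem.

Now assume that $\dom(f)$ is Borel.
Then $D:=\{p:p-1\in\dom(f)\}$ is Borel, so $D$ and its complement are analytic.
Hence there are trees $S_p$ and $T_p$, depending continuously on $p$, such that $S_p$ is ill-founded exactly if $p\in D$, and $T_p$ is ill-founded exactly if $p\notin D$ (see~\cite{Kec95}).
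To solve $\overline{f}(p)$, we use $\Sep$ to decide whether $p\in D$.
If so, we call $f$ on $p-1$, and otherwise any output is correct.
Thus $\overline{f}\leqC f\star\Sep\leqW f$, and
\[\LPO\star\overline{f}\leqC f\star f\leqW f\leqW\overline{f}.\]
Since $\overline{f}$ is complete, this contradicts Corollary~\ref{cor:strict}~(1).
\end{proof}

\noindent
A well-known feature of non-deterministic computation is that it yields no discontinuous single-valued functions on Baire space.
For problems with a Borel domain, this feature follows from closure under infinite loops alone.

\begin{cor}
\label{cor:single}
Let $f$ be closed under infinite loops with a Borel domain. Then every single-valued $F:\In\Baire\to\Baire$ with $F\leqC f$ is continuous.
\end{cor}
\begin{proof}
If $F$ is discontinuous at $x$, then there are an $n$ and points $x_j\to x$ in $\dom(F)$ with $F(x_j)(n)\neq F(x)(n)$ for all $j$.
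We map $\widehat{0}$ to $x$ and every sequence whose first non-zero entry has position $j$ to $x_j$.
This shows $\LPO\leqC F\leqC f$, in contradiction to the relativized Theorem~\ref{thm:main-gap}.
\end{proof}

\noindent
We do not know whether Theorem~\ref{thm:nd} extends to this setting in the same way.

\begin{question}
Let $f$ be closed under infinite loops with a Borel domain. Does every finite-valued $h\leqW f$ satisfy $h\leqC\WKL$?
\end{question}

\noindent
By Proposition~\ref{prop:dichotomy} it would suffice to rule out $\AM_k\leqC f$ for all $k$.
Corollary~\ref{cor:single} does this for $k=2$.

\end{document}
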